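\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\supp}{\operatorname{supp}}

\title{Trapping regions for semi-regular polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony attached to a $(\pi,s)$-regular polynomial map of $\C^k$ a
flag of invariant closed sets, partial Green functions on these sets, and
invariant currents. We give a short proof of their theorem. Two elementary
inequalities produce explicit nested trapping regions in $\C^k$, from which
each Green function is obtained directly. This construction uses no induction
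along the flag and no conjugation by $\pi$, and it treats regular and
semi-regular maps together. Three points of the original statement need
correction. We give counterexamples and prove the corrected assertions.
\end{abstract}

\section{Introduction}

Write $\C^k=\C^{k_1}\times\cdots\times\C^{k_m}$ and let
$f=(f_{(1)},\ldots,f_{(m)})$ be a polynomial self-map of $\C^k$ with finite
fibres. For $z=(z_{(1)},\ldots,z_{(m)})$ put
$z_{(>i)}:=(z_{(i+1)},\ldots,z_{(m)})$, and define $z_{(\le i)}$ and
$z_{(<i)}$ similarly. An empty list of blocks is read as $0$. We use the
Euclidean norm on $\C^k$ and homogeneous coordinates $[z:t]$ on $\P^k$.

Following Dinh and Sibony \cite{DS}, call $f$ \emph{$s$-regular} if the
components of $f_{(i)}$ have degree $d_i$, with $d_1>\cdots>d_m\ge1$, and if
for each $i\le s$ the origin is the only common zero on $\{z_{(>i)}=0\}$ of
the leading homogeneous parts of $f_{(1)},\ldots,f_{(i)}$. More generally, let
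$\pi(z)=(\pi_{(1)}(z_{(1)}),\ldots,\pi_{(m)}(z_{(m)}))$, where $\pi_{(i)}$ is
a polynomial map of degree $p_i$ which extends holomorphically to $\P^{k_i}$,
and $1\le p_1\le\cdots\le p_m$. Then $f$ is \emph{$(\pi,s)$-regular}, or
semi-regular, if $f\circ\pi$ is $s$-regular. We assume this from now on. We
write $d_i$ for the degrees of $f\circ\pi$ and set
$$\alpha_i:=d_i/p_i,\qquad\text{so that}\qquad\alpha_1>\cdots>\alpha_m.$$
The $s$-regular maps are the case $\pi=\mathrm{id}$, $\alpha_i=d_i$.

The hypothesis involves $\pi$ only through the $p_i$. Give the variables
$z_{(j)}$ the weight $p_j$, put
$\delta_rz:=(r^{p_1}z_{(1)},\ldots,r^{p_m}z_{(m)})$, and let $Q_{(j)}$ be the
part of $f_{(j)}$ of highest weight. The leading part $\pi^+_{(j)}$ of
$\pi_{(j)}$ is surjective and vanishes only at $0$. Hence the leading part of
$f_{(j)}\circ\pi$ is $Q_{(j)}\circ\pi^+$, and $Q_{(j)}$ has weight $d_j$. Thus
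\begin{equation}\label{scale}
r^{-d_j}f_{(j)}(\delta_r\zeta)\longrightarrow Q_{(j)}(\zeta)
\quad\text{locally uniformly as } r\to+\infty,
\end{equation}
and, with $Z_i:=\{Q_{(1)}=\cdots=Q_{(i)}=0\}\subset\C^k$, the hypothesis reads
\begin{equation}\label{hyp}
Z_i\cap\{z_{(>i)}=0\}=\{0\}\qquad(1\le i\le s).
\end{equation}

Put $I_0:=\{t=0\}$. For $1\le i\le s$, let $I_i$ be the set of points $[a:0]$
for which some $b\in Z_i$ satisfies
\begin{equation}\label{defI}
a_{(j)}=0\ \text{ if }p_j<p_i,\qquad a_{(j)}=b_{(j)}\ \text{ if }p_j=p_i,
\qquad b_{(j)}=0\ \text{ if }p_j>p_i.
\end{equation}
For equal weights, and in particular for $s$-regular maps, this is
$\{t=Q_{(1)}=\cdots=Q_{(i)}=0\}$. For distinct weights it is
$\{t=0,\ z_{(\le i)}=0\}$. These are the two model cases of \cite[\S3]{DS}.
By \eqref{hyp}, $b$ is bounded in terms of $a$, so $I_i$ is closed. Also
$a_{(>i)}=0$ would force $b=0$ and then $a=0$, so
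\begin{equation}\label{disj}
I_i\cap\{z_{(>i)}=0\}=\emptyset.
\end{equation}
Finally set $\K_0:=\C^k$ and
$$X_i:=I_{i-1}\cap\{z_{(>i)}=0\},\qquad U_i:=\{z\in\C^k:\ f^n(z)\to X_i\},$$
$$\K_i:=\K_{i-1}\setminus U_i,\qquad G_{i,n}:=\alpha_i^{-n}\log^+|f^n|,
\qquad G_i:=\lim_{n\to\infty}G_{i,n}.$$

The main theorem of \cite{DS} is Theorem 3.4 there, which contains the
$s$-regular case, Theorem 2.1. (We refer throughout to the arXiv version.) It
says that $G_i$ is a continuous function on $\K_{i-1}$ with zero set $\K_i$,
and it describes these objects at infinity. In particular
$(\log^+|f^n|)^{1/n}\to\alpha_i$ on $U_i$. The original proof is an induction
on $i$: the closure of $\K_{i-1}$ in $\P^k$ is located first, and $f$ is then
estimated on $\K_{i-1}$ near $X_i$. For semi-regular maps, a second induction
treats the multivalued map $\pi^{-1}\circ f\circ\pi$, and a third carries the
result back to $f$.

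We capture the whole union $U_1\cup\cdots\cup U_i$ at once. Let $V_i$ be the
region of $\C^k$ where the first $i$ blocks, taken together, dominate the
others in the weighted sense. Condition \eqref{hyp} for the single index $i$
gives $f(V_i)\subset V_i$. The exponent of growth is at least $\alpha_i$
inside $V_i$, and at most $\alpha_{i+1}$ as long as an orbit stays outside.
The theorem follows from this gap, and the picture at infinity is a
consequence rather than a tool. The convergence to $G_i$ comes out locally
uniform, so the currents of \cite[Theorems 2.3 and 3.5]{DS} can be built from
uniform limits and one integration by parts.

Three points of the original statement are false as written.
\begin{itemize}
\item For $i\ge2$, the function $G_i-\log^+|z|$ need not extend continuously
to the points at infinity of $\overline\K_{i-1}\setminus I_i$, even for
regular maps of $\C^2$. We prove that it is bounded near these points, and
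that it does extend continuously when $i=1$.
\item For general weights, the formula for $I_i$ in \cite{DS} can miss points
of $\overline\K_i$. Definition \eqref{defI} replaces it.
\item For general weights, $\alpha_s>1$ must be assumed even when $s<m$.
\end{itemize}
The last two corrections change nothing for $s$-regular maps. All other
assertions of the four theorems just cited are proved below. Section 2 treats
the Green functions and Section 3 the currents. Section 4 contains the
counterexamples, and an appendix proves the two lemmas used in Section 3.

Partial Green functions go back to Favre--Guedj \cite{FG} and Guedj--Sibony
\cite{GS}. The regions $V_i$ are modelled on the classical filtration for
H\'enon maps \cite{FM,BS}. Ueno \cite{U} used weighted norms and weighted
invariant regions for skew products of $\C^2$. From \cite{DS} we keep the
standard monotone sequence in Step 1 below and the idea which locates the
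support of the currents. The appendix adapts classical arguments
\cite{BT,T,De}; more general versions are in \cite[\S5]{DS}. No result of
\cite{DS} is used in the proofs.

\section{Semi-regular endomorphisms}

Let $\K$ be the set of points with bounded orbit and $d_t$ the topological
degree of $f$. The \L ojasiewicz exponent $\lambda_n$ is the supremum of the
$\lambda$ such that $|f^n(z)|\ge|z|^\lambda$ for all large $z$, and
$\lambda_\infty:=\lim\lambda_n^{1/n}$. Closures are taken in $\P^k$.

\begin{theorem}\label{main}
Let $f$ be $(\pi,s)$-regular with $\alpha_s>1$, and let $1\le i\le s$.
\begin{enumerate}
\item There are positive numbers $c_{i,n}\to0$ such that $G_{i,n}+c_{i,n}$
decreases to $G_i$ on $\K_{i-1}$. The convergence is locally uniform, $G_i$ is
continuous on $\K_{i-1}$, and $G_i\circ f=\alpha_iG_i$.
\item The set $\K_i$ is closed, $f^{-1}(\K_i)=\K_i$,
$U_i=\K_{i-1}\setminus\K_i$, and
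\begin{align*}
\K_{i-1}&=\{G_i<\infty\}
=\big\{z:\ \exists c>0\ \ \forall n,\ \
|f^n(z)|\le c^{\alpha_i^n}\max(|z|,1)^{\alpha_i^n}\big\},\\
\K_i&=\{G_i=0\}.
\end{align*}
\item We have $\overline\K_i\subset\K_i\cup I_i$. On $\K_{i-1}$, the function
$G_i-\log^+|z|$ is bounded above, and it is bounded near each point of
$\overline\K_{i-1}\setminus I_i$. For $i=1$ it extends continuously to
$\P^k\setminus I_1$.
\item If $s=m$, then $\K_m=\K$, $\lambda_1=\lambda_\infty=\alpha_m$ and
$d_t=\alpha_1^{k_1}\cdots\alpha_m^{k_m}$.
\end{enumerate}
\end{theorem}

We measure the size of a point by the nonnegative continuous functions
$$\ell:=\log^+|z|,\qquad u:=\max_j\frac{\log^+|z_{(j)}|}{p_j},\qquad
u_i:=\max_{j>i}\frac{\log^+|z_{(j)}|}{p_j}.$$
By convention $u_m=0$, $d_{m+1}=\alpha_{m+1}=0$ and $p_{m+1}=p_m$. The letter
$C$ denotes positive constants independent of $z$ and $n$, which may change at
each occurrence. Note that $u\le\ell\le p_mu+C$.

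\begin{lemma}\label{ineq}
There is $A>0$ such that
\begin{equation}\label{up}
\log^+|f_{(j)}|\le d_ju+A\quad\text{on }\C^k,\text{ for every } j,
\end{equation}
and such that, for $1\le i\le s$, at each point where $u>u_i+A$ we have
\begin{equation}\label{low}
\log^+|f_{(j)}|\ge d_ju-A\quad\text{for some } j\le i.
\end{equation}
\end{lemma}

\begin{proof}
A monomial of weight at most $d_j$ has modulus at most $e^{d_ju}$. This gives
\eqref{up} for all large $A$.

By \eqref{hyp} there is $c>0$ such that, on the compact set
$\{\max_j|\zeta_{(j)}|=1\}$,
$$\max\big(|Q_{(1)}(\zeta)|,\ldots,|Q_{(i)}(\zeta)|,
|\zeta_{(i+1)}|,\ldots,|\zeta_{(m)}|\big)\ge2c.$$
Suppose $u(z)>u_i(z)+A$ and write $z=\delta_r\zeta$ with $r=e^{u(z)}>e^A$.
Then $\zeta$ lies in that compact set, and $|\zeta_{(j)}|<e^{-A}$ for $j>i$.
If $e^{-A}<c$, it follows that $|Q_{(j)}(\zeta)|\ge2c$ for some $j\le i$. For
$A$ large, \eqref{scale} then gives
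$|f_{(j)}(z)|\ge cr^{d_j}\ge e^{-A}r^{d_j}$.
\end{proof}

Fix $R>A$ with $(\alpha_i-1)R\ge A$ and $(\alpha_i-\alpha_{i+1})R\ge3A$ for
$1\le i\le s$. The trapping regions are the open sets
$$V_i:=\{u>\max(u_i+A,\,R)\},\qquad
\emptyset=V_0\subset V_1\subset\cdots\subset V_s.$$

\begin{lemma}\label{trap}
Let $0\le i\le s$.
\begin{enumerate}
\item[(a)] If $z\in V_i$, then $f(z)\in V_i$ and
$u(f(z))-R\ge\alpha_i(u(z)-R)$.
\item[(b)] If $z\notin V_i$, then $p_{i+1}u(z)\le\ell(z)+C$ and
$\ell(z)\le\log^+|z_{(>i)}|+C$.
\item[(c)] If $f(z)\notin V_i$, then
$\ell(f(z))\le d_{i+1}u(z)+C\le\alpha_{i+1}\ell(z)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide \eqref{up} and \eqref{low} by $p_j$. Since the $\alpha_j$ decrease,
\begin{equation}\label{gap}
u_i\circ f\le\alpha_{i+1}u+A\ \text{ on }\C^k,\qquad
u\circ f\ge\alpha_iu-A\ \text{ on }V_i.
\end{equation}
On $V_i$, the choice of $R$ now gives $u\circ f-R\ge\alpha_i(u-R)>0$ and
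$u\circ f-u_i\circ f\ge(\alpha_i-\alpha_{i+1})u-2A>A$.

(b) Outside $V_i$ we have $u\le u_i+R$. The weights increase, so
$$\max_{j\le i}\log^+|z_{(j)}|\le p_{i+1}u\le p_{i+1}u_i+C
\le\log^+|z_{(>i)}|+C.$$
Both inequalities follow.

(c) Apply (b) at $f(z)$ and then \eqref{up} to get the first inequality. By
(a), $z\notin V_i$, so (b) at $z$ gives the second.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For the moment, let $\K_i$ denote the set of points whose orbit never meets
$V_i$. Step 4 shows that this agrees with the earlier definition. These sets
are closed and decrease with $i$, and $\K_0=\C^k$. The letters (a), (b), (c)
refer to Lemma \ref{trap}. By (a), $f^{-1}(\K_i)=\K_i$.

\medskip\noindent\emph{Step 1: existence of $G_i$.}
By (c) for the index $i-1$, there is $C_0>0$ with
$\ell\circ f\le\alpha_i\ell+C_0$ on $\K_{i-1}$. Put
$c_{i,n}:=C_0\alpha_i^{-n}/(\alpha_i-1)$. Then $g_n:=G_{i,n}+c_{i,n}$
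decreases on $\K_{i-1}$. Its limit $G_i$ is nonnegative and satisfies
$G_i\circ f=\alpha_iG_i$. The inequality $g_n\le g_0=\ell+c_{i,0}$ bounds
$G_i-\ell$ above, and gives the bound on $|f^n|$ in assertion 2.

An orbit outside $\K_{i-1}$ enters $V_{i-1}$. By (a), $\ell\circ f^n$ then
grows at least like a positive multiple of $\alpha_{i-1}^n$, so
$G_{i,n}\to+\infty$. This proves both descriptions of $\K_{i-1}$.

\medskip\noindent\emph{Step 2: continuity and zero set.}
On $\K_{i-1}\cap V_i$, (b) for $i-1$ and (a) for $i$ give
$\ell\circ f^n\ge p_i\,u\circ f^n-C\ge p_i\alpha_i^n(u-R)-C$. Using also (c)
for $i-1$, we obtain
\begin{equation}\label{sand}
0<p_i(u-R)\le G_i\le g_1\le p_iu+C\qquad\text{on }\K_{i-1}\cap V_i.
\end{equation}
Let $z\in\K_{i-1}$ and $n\ge0$. If $f^n(z)\in V_i$, then \eqref{sand} at
$f^n(z)$ gives $G_i(z)>0$ and
\begin{equation}\label{in}
0\le g_{n+1}(z)-G_i(z)\le C\alpha_i^{-n}.
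\end{equation}
If $f^n(z)\notin V_i$, then no earlier iterate is in $V_i$. Fix $\beta$ with
$\max(1,\alpha_{i+1})<\beta<\alpha_i$. Applying (c) $n$ times gives
$\ell(f^n(z))\le\beta^n(\ell(z)+C)$, whence
\begin{equation}\label{out}
0\le G_i(z)\le g_{n+1}(z)\le g_n(z)\le(\beta/\alpha_i)^n(\ell(z)+C).
\end{equation}
By \eqref{in} and \eqref{out} the convergence is locally uniform, so $G_i$ is
continuous on $\K_{i-1}$. The two cases also show that $\{G_i=0\}=\K_i$.

\medskip\noindent\emph{Step 3: behaviour at infinity.}
Let $x\in\overline\K_{i-1}\setminus I_i$ be a point at infinity. We claim
that, for $z\in\K_{i-1}$ near $x$, we have $f(z)\in V_i$ and $G_i(z)-\ell(z)$
is bounded below. It suffices to check this along a subsequence of any given
sequence $z\to x$ in $\K_{i-1}$.

Write $z=\delta_r\zeta$ with $r=|z|^{1/p_i}$. By (b), $u(z)\le\log r+C$, so
$\zeta$ is bounded. We may assume that $\zeta\to b$ and $z/|z|\to a$, where
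$x=[a:0]$. The identity $z_{(j)}/|z|=r^{p_j-p_i}\zeta_{(j)}$ shows that $a$
and $b$ satisfy \eqref{defI}. As $x\notin I_i$, we get $Q_{(j)}(b)\ne0$ for
some $j\le i$. Hence, by \eqref{scale} and \eqref{gap},
$$u(f(z))\ge\alpha_i\log r-O(1),\qquad u_i(f(z))\le\alpha_{i+1}\log r+O(1).$$
So $f(z)\in V_i$ eventually, and \eqref{sand} gives
$$G_i(z)=\alpha_i^{-1}G_i(f(z))\ge p_i\log r-O(1)=\ell(z)-O(1).$$
This proves the claim. Since $G_i$ vanishes on $\K_i$, it also shows that
$x\notin\overline\K_i$. Thus $\overline\K_i\subset\K_i\cup I_i$.

Suppose $i=1$. By the claim and \eqref{in}, the functions $G_{1,n}-\ell$,
$n\ge2$, are bounded on a fixed neighbourhood of $x$ and converge uniformly
there. Since $\deg f\le d_1/p_1=\alpha_1$, the ratio
$|f^n(z)|/|z|^{\alpha_1^n}$ extends continuously to $\{t=0\}$. Hence each
$G_{1,n}-\ell$ extends continuously near $x$, and so does $G_1-\ell$.

\medskip\noindent\emph{Step 4: the basins.}
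Let $z\in\K_{i-1}\setminus\K_i$. Then
$\ell(f^n(z))=\alpha_i^n(G_i(z)+o(1))$ with $G_i(z)>0$. The orbit tends to
infinity inside $\K_{i-1}$, so its cluster points lie in $I_{i-1}$, by Step 3
if $i\ge2$ and trivially if $i=1$. By \eqref{up} and (b),
$$\log^+|f^{n+1}(z)_{(>i)}|\le(d_{i+1}/p_i)\,\ell(f^n(z))+C.$$
As $d_{i+1}/p_i<\alpha_i$, the cluster points also lie in $\{z_{(>i)}=0\}$.
So $f^n(z)\to X_i$.

Any other orbit either tends to some $X_j$ with $j<i$, by what we just proved,
or stays in $\K_i$ and can cluster at infinity only on $I_i$. By \eqref{disj},
$X_i$ meets neither $I_i$ nor any $X_j$ with $j<i$. Hence
$U_i=\K_{i-1}\setminus\K_i$, and the two definitions of $\K_i$ agree.

\medskip\noindent\emph{Step 5: the case $s=m$.}
Here $V_m=\{u>R\}$, so $\K_m=\K$ by (a). By \eqref{low},
$\ell\circ f\ge d_mu-A\ge\alpha_m\ell-C$ for large $z$. Thus
$\lambda_n\ge\alpha_m^n$, and $f$ is proper, hence surjective. The subspace
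$E:=\{z_{(<m)}=0\}$ does not meet $V_{m-1}$. On the unbounded set $f^{-n}(E)$,
$n$ applications of (c) give $\ell\circ f^n\le\alpha_m^n(\ell+C)$. So
$\lambda_n=\alpha_m^n$ for every $n$.

The leading parts of the components of $f\circ\pi$ have no common zero except
$0$, and the same holds for $\pi$. By B\'ezout's theorem these maps have
topological degrees $\prod d_i^{k_i}$ and $\prod p_i^{k_i}$. The quotient is
$d_t$.
\end{proof}

\section{Invariant currents}

Normalize $\ddc$ so that $\ddc\log|z|$ is the unit Dirac mass on $\C$. Put
$\rho:=\frac12\log(1+|z|^2)$ and $\omega:=\ddc\rho$. The mass of a positive
$(j,j)$-current on $\C^k$ is $\|T\|:=\int T\wedge\omega^{k-j}$. Let $N_0:=0$
and $N_i:=k_1+\cdots+k_i$.

We quote two general facts. A positive closed current of finite mass on $\C^k$
extends by zero to a closed current on $\P^k$ \cite{Sk}. For a holomorphic
self-map $f$ of $\C^k$ with finite fibres, the pull-back $f^*$ extends
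continuously from forms to positive closed currents, and if $T$ has no mass on
a Borel set $B$, then $f^*T$ has no mass on $f^{-1}(B)$
\cite[Theorem 1.1]{DS2}.

\begin{theorem}\label{cur}
Let $f$ be as in Theorem \ref{main}. The formulas
$$T_0:=1,\qquad T_j:=\ddc(G_iT_{j-1})\quad\text{for }
N_{i-1}<j\le N_i,\ \ 1\le i\le s,$$
define positive closed $(j,j)$-currents of mass $1$ on $\C^k$, and hence on
$\P^k$. On $\C^k$, the current $T_j$ is supported in $\K_{i-1}$, and in $\K_i$
when $j=N_i$. It gives no mass to pluripolar sets, and on $\C^k$
$$f^*T_j=\alpha_1^{k_1}\cdots\alpha_{i-1}^{k_{i-1}}\,
\alpha_i^{\,j-N_{i-1}}\,T_j.$$
\end{theorem}

\begin{proof}
\emph{Definition and support.} Suppose that $T_{j-1}$ is positive, closed and
supported in $\K_{i-1}$. On this set $G_i$ is the locally uniform limit of the
continuous plurisubharmonic (psh) functions $G_{i,n}$, so it is admissible in
the sense of the appendix. Hence $T_j$ is positive, closed and supported in
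$\K_{i-1}$. To pass to the next value of $i$, we show that $T_{N_i}$ vanishes
on each open set $O=f^{-q}(V_i)$, $q\ge0$. These sets cover
$\C^k\setminus\K_i$.

On $V_i\setminus V_{i-1}$ we have $u_i+A<u\le u_{i-1}+A$. So $z_{(i)}\ne0$ and
$\log|z_{(i)}|=p_iu_{i-1}=p_iu+O(1)$ there. By \eqref{sand},
$G_i-\log|z_{(i)}|$ is bounded on $\K_{i-1}\cap V_i$. Therefore the functions
$v_n:=\alpha_i^{-n}\log|(f^n)_{(i)}|$, $n\ge q$, are smooth and psh near
$O\cap\K_{i-1}$, and converge uniformly to $G_i$ on $O\cap\K_{i-1}$. The form
$\ddc v_n$ is pulled back from $\P^{k_i-1}$, so its $k_i$-th power is zero.
Lemma \ref{lim}, applied $k_i$ times, gives
$T_{N_i}=\lim(\ddc v_n)^{k_i}\wedge T_{N_{i-1}}=0$ on $O$.

\medskip\noindent\emph{Mass.} Let $\chi$ be a smooth subharmonic function on
$\C$, equal to $\log|\cdot|$ outside the unit disc. In the scalar coordinates
$z_1,\ldots,z_k$, put
$$\Omega_j:=\ddc\chi(z_{j+1})\wedge\cdots\wedge\ddc\chi(z_k),\qquad
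\Omega_k:=1.$$
Since $j\le N_i$, the vector $z_{(>i)}$ is bounded on the support of
$T_{j-1}\wedge\Omega_j$. By \eqref{disj}, the closure of this support is a
compact subset of $\overline\K_{i-1}\setminus I_i$. So $G_i=\ell+O(1)$ on the
support, by Theorem \ref{main}. Lemma \ref{comp}(1) now gives
$$\int T_{j-1}\wedge\Omega_{j-1}\le\int T_j\wedge\Omega_j
\le\|T_j\|\le\|T_{j-1}\|.$$
For the first inequality, compare $\chi(z_j)$ with $G_i$, using the current
$T_{j-1}\wedge\Omega_j$. For the second, replace $\chi(z_{j+1}),\ldots,
\chi(z_k)$ by $\rho$, one at a time. For the third, compare $G_i$ with $\rho$,
using $T_{j-1}\wedge\omega^{k-j}$. Both ends equal $1$ when $j=1$, so by
induction all terms equal $1$.

\medskip\noindent\emph{Pluripolar sets and invariance.} A psh function
$\varphi\not\equiv-\infty$ on a ball is locally integrable for $\omega^k$. By
Lemma \ref{comp}(2) and induction, it is locally integrable for
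$T_j\wedge\omega^{k-j}$. Hence $T_j$ gives no mass to pluripolar sets.

Let $B$ be an algebraic hypersurface containing the critical values of $f$.
Neither $T_j$ nor $f^*T_j$ has mass on $f^{-1}(B)$. Elsewhere $f$ is a local
biholomorphism, so
$f^*T_j=\ddc\big((G_i\circ f)\,f^*T_{j-1}\big)=\alpha_i\,\ddc(G_i\,f^*T_{j-1})$.
The formula for $f^*T_j$ follows by induction.
\end{proof}

\section{Further remarks}

The following examples justify the three corrections listed in the
introduction. They are not used in the proofs.

\begin{example}
The map $f(x,y)=(x^3-xy^2,\ 3x^2-2x-y^2)$ is $2$-regular, with $d_1=3$,
$d_2=2$ and $I_2=\emptyset$. We have
$$f(0,y)=(0,-y^2),\quad f(1,y)=(1-y^2,1-y^2),\quad f^2(1,y)=(0,2y^4-2y^2).$$
Thus $G_2(0,y)=\log^+|y|$ and $G_2(1,y)=\frac14\log^+|2y^4-2y^2|$. The lines
$x=0$ and $x=1$ lie in $\K_1$ and have the same point at infinity. Along them,
$G_2-\log^+|z|$ tends to $0$ and to $\frac14\log2$ respectively. So the
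continuity on $\overline\K_1\setminus I_2$ asserted in
\cite[Theorems 2.1 and 3.4]{DS} fails at infinity. The limit depends on which
points of $I_1$ the orbit approaches later. Such itineraries are studied in
\cite{DDS}.
\end{example}

\begin{example}
For general weights, \cite[\S3]{DS} defines $I_i$ as the subset of $I_{i-1}$
on which the blocks of weight less than $p_i$ vanish, together with the part
of $Q_{(i)}$ of ordinary degree $\alpha_i$. Take
$$f(x,y,w)=(x^6-x^2w^2,\ y^2-x^4,\ w),\qquad\pi(x,y,w)=(x,y^2,w^2).$$
This map is proper and $(\pi,2)$-regular, with $(d_1,d_2,d_3)=(6,4,2)$ and
$\alpha_2=2$. That definition gives the single point $[0:0:1:0]$ for $I_2$.
But $f(\tau,\tau^2,\tau^2)=(0,0,\tau^2)$ is a fixed point for every $\tau$, so
$[0:1:1:0]\in\overline\K_2$. Definition \eqref{defI} gives the three points
$[0:0:1:0]$ and $[0:\pm1:1:0]$.
\end{example}

\begin{example}
In \cite[Theorem 3.4]{DS}, nothing is assumed about $\alpha_s$ when $s<m$.
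Take the blocks $(x_1,x_2)$, $y$, $w$, with weights $1,3,3$, and
$$f(x_1,x_2,y,w)=(x_1^3+y,\ x_2^3+w,\ x_1^2,\ x_2).$$
This map is proper and $(\pi,2)$-regular, with $(d_1,d_2,d_3)=(3,2,1)$ and
$\alpha_2=2/3$. For $\tau=-(1+\sqrt5)/2$, the point $(\tau,0,\tau^2,0)$ is
fixed, so it lies in $\K_1$. Its norm exceeds $1$, so $G_{2,n}\to+\infty$
there.
\end{example}

\section{Appendix: admissible functions}

A positive current has measure coefficients, so it can be multiplied by any
function which is continuous on its support.

\begin{lemma}\label{lim}
Let $F$ be a closed subset of an open set $O\subset\C^k$, and let $S_n\to S$
be positive currents on $O$ supported in $F$. If continuous functions $v_n$
converge to $v$ locally uniformly on $F$, then $\ddc(v_nS_n)\to\ddc(vS)$.
\end{lemma}

\begin{proof}
The masses of the $S_n$ are locally uniformly bounded. Hence
$(v_n-v)S_n\to0$ and $vS_n\to vS$.
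\end{proof}

Let $S$ be a positive closed current on $\C^k$. Call a function $v$ on
$\supp S$ \emph{admissible} if it is a locally uniform limit on $\supp S$ of
continuous psh functions on $\C^k$. By convolution these can be taken smooth.
Lemma \ref{lim} then shows that $\ddc v\wedge S:=\ddc(vS)$ is positive and
closed. Its support lies in $\supp S$. The maximum of two admissible functions
is admissible.

\begin{lemma}\label{comp}
Let $S$ be a positive closed current of bidegree $(k-1,k-1)$ on $\C^k$, and
let $v,v'$ be admissible.
\begin{enumerate}
\item[(1)] Suppose that, on $\supp S$, the difference $v-v'$ is bounded above
and $v'\to+\infty$ at infinity. Then
$\int\ddc v\wedge S\le\int\ddc v'\wedge S$.
\item[(2)] A psh function on an open set which is locally integrable for
$\omega\wedge S$ is locally integrable for $\ddc v\wedge S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be admissible and let $O$ be an open set such that
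$O\cap\supp S\cap\{v\ge h\}$ is compact. Let $\varphi\le0$ be smooth and psh
on $O$. With $w:=\max(v,h)$, the current $(w-h)S$ is positive and compactly
supported in $O$. So
$$\int_O\varphi\,\ddc\big((w-h)S\big)=\int_O(w-h)\,\ddc\varphi\wedge S\ge0.$$
The positive measure $\ddc w\wedge S$ equals $\ddc v\wedge S$ on the
relatively open subset $\{v>h\}$ of $\supp S$. Therefore
\begin{equation}\label{ibp}
\int_{O\cap\{v>h\}}|\varphi|\,\ddc v\wedge S
\le\int_O|\varphi|\,\ddc w\wedge S\le\int_O|\varphi|\,\ddc h\wedge S.
\end{equation}

For (1), take $O=\C^k$, $\varphi=-1$ and $h=(1+\varepsilon)v'-M$ with
$\varepsilon>0$. Let $M\to\infty$, and then $\varepsilon\to0$.

For (2), let $O$ be a ball with centre $x$ and radius $r$, relatively compact
in the domain of the given function. We may assume that this function is
negative near $\overline O$. Take $h=M(|z-x|^2-r^2/4)$. For $M$ large we have,
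on $O\cap\supp S$, that $h<v$ where $|z-x|<r/4$ and $h>v$ where
$|z-x|\ge3r/4$. On $O$, the form $\ddc h$ is bounded by a multiple of
$\omega$. Apply \eqref{ibp} to smooth negative psh functions decreasing to the
given one, and use monotone convergence.
\end{proof}

\end{document}
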